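# A Cross Product Formula for $\mu$ of a Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadun showed that, in $SU(2)$ or $SO(3)$ Donaldson theory, the connections whose anti-self-dual curvature is reducible at a point $p$ represent $-4\mu([p])$. We give a short direct proof, with integer coefficients and an explicit orientation. If $s_1,s_2,s_3$ are the components of $F_A^-(p)$, then reducibility is exactly the linear dependence of the complex vectors $s_1+is_2$ and $s_3+i\,s_1\times s_2$. This exhibits Sadun's cycle as the standard cycle for a second Chern class.

## 1. Background and Statement of Results

Many invariants in gauge theory come from evaluating cohomology classes on a moduli space. In Donaldson theory [D, DK] the moduli spaces are rarely compact. One therefore replaces each class by a geometric representative, a dual cycle of finite codimension in the space of connections, and counts intersection points. Representatives cut out by explicit local conditions are especially useful, because they can be followed as instantons bubble. This paper concerns such a representative for the class of a point.

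Let $X$ be a compact connected oriented Riemannian 4-manifold, and let $P$ be a principal bundle over $X$ with group $G=SU(2)$ or $SO(3)$. Write $\mathcal A^*$ for the irreducible connections on $P$, meaning those whose stabilizer is the center of $G$. Write $\mathcal G$ for the gauge group and $\mathcal B^*=\mathcal A^*/\mathcal G$. Connections have Sobolev class $L^q_\ell$, with $1<q<\infty$ and $q(\ell-1)>4$, so that curvatures are continuous. Gauge transformations have class $L^q_{\ell+1}$.

Fix any $p\in X$ and a trivialization of $P$ at $p$. Identify the Lie algebra of $G$ with $\mathbb R^3$, so that the adjoint action is by rotations. Then $\mathcal G$ acts on $\mathbb R^3$ through its value at $p$, and
$$E=\mathcal A^*\times_{\mathcal G}\mathbb R^3\longrightarrow\mathcal B^*$$
is the 3-plane bundle associated to the base point fibration. By the definitions of $\mu$ [DK, Ch. 5] and of the Pontryagin class,
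$$-4\mu([p])=p_1(E)=-c_2(E\otimes\mathbb C).\tag{1}$$
In a basis $\omega_1,\omega_2,\omega_3$ of the anti-self-dual 2-forms at $p$, write $F_A^-(p)=\sum s_j\,\omega_j$ with $s_j\in\mathbb R^3$. We call $F_A^-(p)$ *reducible* if $s_1,s_2,s_3$ span at most a line, and we set
$$\nu_p=\{[A]\in\mathcal B^* : F_A^-(p)\text{ is reducible}\}.$$

**Theorem 1** (Sadun [S1]). *For every $p\in X$, the set $\nu_p$ is a geometric representative of $-4\mu([p])$. More precisely, with the co-orientation of Section 2, its dual class in $H^4(\mathcal B^*;\mathbb Z)$ is $p_1(E)$.*

The proof in [S1], sketched again in [S2], follows Ehresmann [E] and Pontryagin [P]. It computes $H_4$ of a real Grassmannian from Schubert cells, intersects a generator with the rank one locus, and fixes the sign in a complex Grassmannian. It then passes to infinite dimensions and transfers the result to connections by means of radial gauge.

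The link between real degeneracy loci and Pontryagin classes goes back to [P]; general formulas are in Ronga [R], Harvey and Lawson [HL], and Fehér and Rimányi [FR]. In the spirit of [FR], one can also argue that the dual class is universal, hence a multiple of $p_1$, and find the multiple from an example. That argument, like Sadun's, depends on knowing $H^4(BSO(3))$.

Our proof needs no classifying space, cohomology computation or gauge fixing. It starts from the classical description of $c_2(E\otimes\mathbb C)$ as the locus where two sections are dependent. Generic sections are used in this way for the point class in [KM], and complex combinations of real vectors appear in the sign computation of [S1]. The obvious pair $s_1+is_2$, $s_3$ does not work, since it is also dependent on the codimension-3 set $s_3=0$. We use instead
$$u=s_1+is_2,\qquad v=s_3+i\,s_1\times s_2,\tag{2}$$
whose dependency locus is exactly $\nu_p$. This choice is the new step; we have not found it in the literature.

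In Section 2 we study (2) for triples of vectors in $\mathbb R^3$. In Section 3 we substitute the curvature and deduce Theorem 1. Section 4 comments on intersections with moduli spaces.

## 2. Collinear Triples of Vectors

Let $V$ be the space of triples $s=(s_1,s_2,s_3)$ in $\mathbb R^3$, viewed as the columns of a $3\times3$ matrix. The matrices of rank exactly one form a codimension-4 submanifold $N$, closed in $V\setminus\{0\}$. Its normal space at $s$ is $\operatorname{Hom}(K,C)$, where $K=\ker s$ and $C=\operatorname{coker}s$.

A basis of $K$ identifies this normal space with $C\oplus C$. We orient it by giving both summands the same orientation. Since $K$ and $C$ are both 2-dimensional, the result depends neither on the basis of $K$ nor on the orientation of $C$. This co-orients $N$, invariantly under changes of basis in the source and target.

Let $V'\subset V$ be the complement of the codimension-6 subspace $s_1=s_2=0$. On $V'$ the vector $u$ of (2) is nonzero, so
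$$Q=\mathbb C^3/\mathbb Cu$$
is a complex 2-plane bundle over $V'$, with a section $\sigma=v \bmod u$. Rotations preserve cross products, so $Q$ and $\sigma$ are $SO(3)$-equivariant.

**Theorem 2.** *The section $\sigma$ vanishes exactly on $N\cap V'$ and is transverse to zero. Its derivative carries the co-orientation of $N$ to the opposite of the complex orientation of $Q$.*

*Proof.* Suppose that $v\in\mathbb Cu$. Then the real and imaginary parts of $v$ lie in the real span of $s_1$ and $s_2$. The imaginary part $s_1\times s_2$ is also perpendicular to that span, so it is zero. Hence the span is a line, and it contains the real part $s_3$. Thus $s\in N$.

Conversely, let $s=(a_1e,a_2e,a_3e)\in N\cap V'$, with $e$ a unit vector. Then $u=(a_1+ia_2)e$ and $v=a_3e=\lambda u$, where $\lambda=a_3/(a_1+ia_2)$. So $\sigma(s)=0$.

We now differentiate at this point, identifying $C=e^\perp$ and $Q_s=e^\perp\otimes\mathbb C$. Consider the variations
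$$\dot s=(-a_2x,\ a_1x,\ y),\qquad x,y\in e^\perp .$$
As a linear map, $\dot s$ sends $w$ to $(a_1w_2-a_2w_1)x+w_3y$. Since $(a_1,a_2)\ne0$, the two coefficients here are linear coordinates on $K=\{w:\sum a_jw_j=0\}$. So $(x,y)\in e^\perp\oplus e^\perp$ parametrizes the normal space, with the orientation chosen above.

From (2),
$$\dot u=i(a_1+ia_2)x,\qquad \dot v=y+i(a_1^2+a_2^2)\,e\times x .$$
Holding $\lambda$ constant, $v-\lambda u$ is a lift of $\sigma$ to $\mathbb C^3$ that vanishes at $s$. Therefore
$$\dot\sigma=\dot v-\lambda\dot u=y+iRx,\qquad Rx=(a_1^2+a_2^2)\,e\times x-a_3x.\tag{3}$$
On the plane $e^\perp$ we have $\det R=(a_1^2+a_2^2)^2+a_3^2>0$. So (3) is an isomorphism from the normal space onto $Q_s$, which proves transversality.

The map $(x,y)\mapsto(y,Rx)$ preserves the orientation of $e^\perp\oplus e^\perp$. Hence, if $f_1,f_2$ is a basis of $e^\perp$, (3) carries our co-orientation to that of the basis $(f_1,f_2,if_1,if_2)$. This is opposite to the complex orientation $(f_1,if_1,f_2,if_2)$. ∎

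## 3. Evaluation of $\mu(p)$

We use two standard facts about integral cohomology. Let $M$ be a metrizable Banach manifold and $Y\subset M$ a closed submanifold of finite codimension $c$.

**(a)** *The Thom isomorphism* ([MS, §§10–11]; see [Ee] for Banach manifolds). The groups $H^j(M,M\setminus Y)$ vanish for $j<c$. In particular, if $c\ge6$, the restriction $H^4(M)\to H^4(M\setminus Y)$ is an isomorphism. A co-orientation of $Y$ determines a Thom class in $H^c(M,M\setminus Y)$, whose image $[Y]\in H^c(M)$ is the *dual class* of $Y$. Dual classes are natural under transverse pullback, and so under restriction to open sets.

**(b)** *The top Chern class is the Euler class* [MS, §§9, 14]. If a section of a complex 2-plane bundle is transverse to zero, then its zero set, co-oriented by the complex orientation, is dual to $c_2$.

Recall also that $\mathcal A^*$ is open in the affine space of connections, and that $\mathcal A^*\to\mathcal B^*$ is a smooth principal bundle over a metrizable Banach manifold [DK, §§4.2, 5.1].

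*Proof of Theorem 1.* Define
$$\Phi:\mathcal A^*\to V,\qquad \Phi(A)=(s_1,s_2,s_3),$$
using the components of $F_A^-(p)$. This map is smooth and gauge equivariant. It is also a submersion. Indeed, if $a$ is a Lie algebra valued 1-form with $a(p)=0$, then
$$F_{A+ta}(p)=F_A(p)+t\,da(p),$$
and $da(p)$ can be prescribed by cutting off a 1-form with linear coefficients.

Consequently, $SO(3)$-invariant submanifolds of $V$, and equivariant bundles and sections, pull back to $\mathcal A^*$ and descend to $\mathcal B^*$. Codimensions, co-orientations and transversality are preserved, because both $\Phi$ and $\mathcal A^*\to\mathcal B^*$ are submersions. The trivial bundle $V\times\mathbb R^3$ gives $E$.

In particular, $\nu_p$ has two strata. The set $\nu_p^0$ where $F_A^-(p)=0$ is a closed submanifold of codimension 9. The rest comes from $N$, and is a closed co-oriented codimension-4 submanifold of $\mathcal B^*\setminus\nu_p^0$. By (a), its dual class extends uniquely to a class $[\nu_p]\in H^4(\mathcal B^*)$. This is what is meant by the dual class of $\nu_p$.

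Let $U\subset\mathcal B^*$ be the complement of the closed codimension-6 submanifold $s_1=s_2=0$, which contains $\nu_p^0$. Over $U$, the vector $u$ is a nowhere zero section of $E\otimes\mathbb C$, with quotient bundle $Q$. The Whitney formula gives $c_2(E\otimes\mathbb C)|_U=c_2(Q)$. By Theorem 2, (b) and (1),
$$[\nu_p]\big|_U=[\nu_p\cap U]=-c_2(Q)=-c_2(E\otimes\mathbb C)\big|_U=p_1(E)\big|_U .$$
By (a), restriction to $U$ is injective on $H^4$. Hence $[\nu_p]=p_1(E)=-4\mu([p])$. ∎

## 4. Transversality and Moduli Spaces

Theorem 1 is used through the following count. Let $h:Y\to\mathcal B^*$ be a smooth map from a closed oriented 4-manifold that misses $\nu_p^0$ and is transverse to the rest of $\nu_p$. By naturality of dual classes, the signed number of points in $h^{-1}(\nu_p)$ is
$$\langle p_1(E),h_*[Y]\rangle=-4\,\langle\mu([p]),h_*[Y]\rangle .$$

The signs agree with those of [S1]. There, the generating cycle meets the rank one locus in a single cell, on which $s_1=(1,0,0)$, $s_2=(0,y_2,z_2)$ and $s_3=(0,y_3,z_3)$. That cell is oriented by $dy_2\,dy_3\,dz_2\,dz_3$, while our co-orientation is $dy_2\,dz_2\,dy_3\,dz_3$. The intersection number is therefore $-1$, as [S1] requires.

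Since the cycle and its orientation are unchanged, the description of its closure in the compactified moduli space [S1, Theorem 4] and its use in [GS] carry over as they stand. The transversality proved here holds in the space of all irreducible connections. Transversality of $\nu_p$ to the anti-self-dual moduli space is the subject of a separate conjecture in [S1]. It is not part of Theorem 1, and we do not address it.
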